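\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremM}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\onabla}{\overline{\nabla}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Structure equations and relative algebroids]{Structure equations and the relative algebroid of a Pfaffian fibration}
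\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smilde has shown that a Pfaffian fibration and its underlying relative algebroid have the same prolongations, tableau map and local solutions. We give a short, self-contained proof. We treat forms on the algebroid as ordinary differential forms, so that its derivation can be subtracted from the de Rham differential. The difference is the Pfaffian form, and differentiating this identity produces the curvature. A similar computation determines which Pfaffian symmetries preserve the algebroid; not all of them do.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This article gives a direct proof of the main theorem of \cite{Smi}, which compares two ways of encoding a partial differential equation.

Pfaffian fibrations, introduced by Salazar \cite{Sal} and studied further by Cattafi, Crainic and Salazar \cite{CCS}, encode the equation by a distribution. They are prolonged by passing to the planes on which the Pfaffian form $\theta$ and the curvature $\kappa$ vanish.

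Relative algebroids, developed by Fernandes and Smilde \cite{FS, Notes} from ideas of Bryant \cite{Bry}, encode it by a derivation $\D$ defined only on some forms. They are prolonged by passing to the pointwise extensions $\delta$ of $\D$ with $\delta\circ\D=0$.

The two theories were matched for PDEs in \cite{FS}, and for all Pfaffian fibrations in \cite[Theorem 1.8]{Smi}. We know of no other proof. The one in \cite{Smi} uses the structure theory of relative derivations. It builds $\D$ from a splitting of a normal bundle, and imports from \cite{FS} a description of jets as derivations. It compares the tableau maps through the Bott connection, and the prolonged algebroids through the relative algebroid of a PDE. The central equivalence, between the vanishing of $\kappa$ and of $\delta\circ\D$, is stated there without a computation.

We show that this theory is not needed. Our proof, including the central equivalence, uses only the Frobenius theorem and the elementary properties of the exterior derivative.

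\subsection*{Overview of the article}

\subsubsection*{The comparison theorem}
Section \ref{sec:Pfaffian} constructs the relative algebroid of a Pfaffian fibration and proves the following result of Smilde, with no added hypotheses.

\begin{theoremM}[Theorem \ref{thm:main}]
Let $(P,\CC,\pi)$ be a Pfaffian fibration over $X$, and let $(\pi^*TX,\onabla,\D)$ be its relative algebroid.
\begin{enumerate}
\item The two have canonically isomorphic partial prolongation spaces and prolongation spaces. One is $1$-integrable exactly when the other is.
\item Their tableau maps are canonically identified.
\item In the $1$-integrable case, passing to the relative algebroid commutes with prolongation.
\item Germs of holonomic sections correspond bijectively to germs of realizations modulo diffeomorphism.
\end{enumerate}
\end{theoremM}

A form on $\pi^*TX$ is in particular a differential form on $P$. The expressions $\d f-\D f$ and $\d\D f$ therefore make sense, although $\D\D f$ does not. For every function $f$ in the domain of $\D$, they satisfy the \textbf{structure equations}
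\[
\d f-\D f=\d f\circ\theta,\qquad (\d\D f)|_{\CC}=\d f\circ\kappa .
\]
The first restates the definition of $\D$, and the second is its exterior derivative. Pulling both back along a jet gives (1). Inserting a vertical vector in the second gives (2). Pulling the first back along a map gives (4). Item (3) is the fact that $\d$ commutes with pullback.

\subsubsection*{Symmetries}
The second half of \cite{Smi} asserts that every Pfaffian symmetry preserves the relative algebroid. Section \ref{sec:symmetries}, which is not used in the proof of the theorem, shows that the hodograph transformation does not. It then gives the necessary and sufficient condition.

\subsubsection*{Appendix}
Appendix \ref{app} lists the definitions concerning relative algebroids.

\subsection*{Relation to earlier work}
The theorem and the algebroid are due to Smilde, and our formula for $\D$ is a variant of \cite[Equation (1.4)]{Smi}. The correspondence between jets and derivations is that of \cite[Corollary 5.5]{FS}, as used in \cite{Smi}; we verify it directly. The reparametrization that ends the proof of (4) is also the one in \cite{Smi}.

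On jet spaces, $\D$ is the horizontal differential, as noted in \cite{FS}, and the forms $\d f-\D f$ are the classical contact forms \cite{Kru, Sau}. Differentiating contact forms to find the tableau and the integral elements is Cartan's method for linear Pfaffian systems \cite[Chapter IV]{BCG}. Our contribution is to observe that this calculation, written in terms of $\D$, already proves the comparison theorem.

\section{Pfaffian fibrations and their relative algebroids}\label{sec:Pfaffian}

We fix notation, construct the algebroid, derive the structure equations and prove the theorem. All manifolds and maps are smooth.

\subsection{Pfaffian fibrations}

\begin{definition}[\cite{Sal}]
A submersion $\pi\colon P\to X$ and a subbundle $\CC\subset TP$ form a \textbf{Pfaffian fibration} if $\CC+\ker T\pi=TP$ and $\FF:=\CC\cap\ker T\pi$ is involutive. The \textbf{holonomic sections} are the local sections of $\pi$ tangent to $\CC$.
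\end{definition}

Put $B=\pi^*TX$ and $E=\ker T\pi/\FF$. The first condition identifies $E$ with $TP/\CC$. The resulting projection $\theta\colon TP\to E$, with kernel $\CC$, is the \textbf{Pfaffian form}. The \textbf{curvature} is the tensor $\kappa\colon\wedge^2\CC\to E$ given on sections by $\kappa(Y,Z)=\theta([Y,Z])$.

A point of the jet bundle $p_1\colon J^1\pi\to P$ over $p$ is a linear map $h\colon B_p\to T_pP$ with $T\pi\circ h=\id$. The \textbf{partial prolongation} and the \textbf{prolongation} are
\[
J^1_\CC P=\{h\in J^1\pi\mid h^*\theta=0\},\qquad
P^{(1)}=\{h\in J^1_\CC P\mid h^*\kappa=0\}.
\]
The former is an affine bundle over $P$ modeled on $\Hom(B,\FF)$. For $h\in J^1_\CC P$, the vector $Y-h(T\pi\,Y)$ is vertical and congruent to $Y$ modulo $\CC$, so
\begin{equation}\label{eq:theta}
\theta(Y)=Y-h(T\pi\,Y)\mod\FF .
\end{equation}
The \textbf{tableau map} $\tau_\CC\colon\FF\to\Hom(B,E)$ is $\tau_\CC(v)=\kappa(v,h(\cdot))$. It does not depend on $h\in J^1_\CC P$, because $\FF$ is involutive.

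The fibration is \textbf{$1$-integrable} if $P^{(1)}$ is a submanifold of $J^1\pi$ and $p_1\colon P^{(1)}\to P$ is a surjective submersion. Then $P^{(1)}$ carries the submersion $\pi^{(1)}=\pi\circ p_1$ and the \textbf{Cartan distribution}
\begin{equation}\label{eq:Cartan}
\CC^1_h=\{W\in T_hP^{(1)}\mid Tp_1(W)=h(T\pi^{(1)}W)\}=(T_hp_1)^{-1}(\im h).
\end{equation}
This distribution projects onto $TX$ with kernel $\ker Tp_1$, so $(P^{(1)},\CC^1,\pi^{(1)})$ is again a Pfaffian fibration.

A local function $f$ on $P$ is \textbf{basic} if $\d f$ vanishes on $\FF$. In that case $\d f$ induces a linear form on $E$. By the Frobenius theorem, these differentials span the annihilator of $\FF$. Hence, for $e\in E_p$,
\begin{equation}\label{eq:separate}
e=0\iff \d f(e)=0\ \text{ for every basic $f$ defined near $p$.}
\end{equation}

\subsection{The relative algebroid}

Composition with $T\pi$ identifies the sheaf $\Omega_B$ of sections of $\wedge^\bullet B^*$ with the sheaf of \textbf{horizontal} differential forms on $P$. If $x^1,\dots,x^n$ are local coordinates on $X$, regarded as functions on $P$, these are the forms $\alpha=\sum_I f_I\,\d x^I$. The inverse identification at a point $p$ is $h^*$, for any $h\in J^1\pi$ over $p$.

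Let $\onabla$ be the flat $\FF$-connection on $B$ for which pullbacks from $X$ are flat. On forms it reads
\begin{equation}\label{eq:nabla}
\onabla_v\alpha=\sum_I v(f_I)\,\d x^I=\iota_v\d\alpha,\qquad v\in\FF .
\end{equation}
Thus $\alpha$ is flat exactly when all $f_I$ are basic.

Each $h\in J^1\pi$ over $p$ defines a pointwise derivation $\d_h$ of $\Omega_B$ at $p$, namely
\begin{equation}\label{eq:dh}
\d_h\alpha:=h^*(\d\alpha)_p=\sum_I(\d f_I\circ h)\wedge\d x^I .
\end{equation}

\begin{definition}\label{def:D}
The \textbf{relative algebroid} of $(P,\CC,\pi)$ is $(B,\onabla,\D)$, where $\D=\D^\CC$ is given on flat forms by
\[
(\D\alpha)_p=\d_h\alpha\qquad\text{for any $h\in J^1_\CC P$ over $p$.}
\]
\end{definition}

Two choices of $h$ differ by a map into $\FF$, so by \eqref{eq:dh} the choice does not matter. Choosing $h$ smoothly in $p$ shows that $\D\alpha$ is smooth, and the Leibniz rule is inherited from $\d$. The derivation $\D$ agrees with $\d$ on forms pulled back from $X$, and its symbol is the inclusion $B\cong\CC/\FF\subset TP/\FF$. These two properties are the definition of $\D^\CC$ in \cite[Section 1.2]{Smi}.

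\begin{lemma}[Structure equations]\label{lem:structure}
For every basic function $f$,
\begin{align}
\d f-\D f&=\d f\circ\theta,\label{eq:S1}\\
(\d\D f)|_\CC&=\d f\circ\kappa.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
As a form on $P$ we have $\D f=\d f\circ h\circ T\pi$, so applying $\d f$ to \eqref{eq:theta} gives \eqref{eq:S1}. In particular $\eta=\d f-\D f$ vanishes on $\CC$. For sections $Y,Z$ of $\CC$, it follows that
\[
\d\D f(Y,Z)=-\d\eta(Y,Z)=\eta([Y,Z])=\d f(\kappa(Y,Z)).\qedhere
\]
\end{proof}

\subsection{The comparison theorem}

We write $J^1_\D P$, $P^{(1)}_\D$, $\tau_\D$ and $\D^{(1)}$ for the partial prolongation space, the prolongation space, the tableau map and the prolonged derivation of $(B,\onabla,\D)$; see Appendix \ref{app}.

\begin{theorem}[{\cite[Theorem 1.8]{Smi}}]\label{thm:main}
For every Pfaffian fibration $(P,\CC,\pi)$, the following hold.
\begin{enumerate}
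\item The map $h\mapsto\d_h$ is an embedding $J^1\pi\hookrightarrow\DD^1_B$ of affine bundles over $P$. It carries $J^1_\CC P$ onto $J^1_\D P$, and $P^{(1)}$ onto $P^{(1)}_\D$. In particular, the fibration is $1$-integrable if and only if its algebroid is.
\item For $v\in\FF$, the element $\tau_\D(v)$ is the unique pointwise relative derivation that kills the forms pulled back from $X$ and has symbol
\[
\tau_\CC(v)\colon B\to E\subset TP/\FF .
\]
So each tableau map determines the other.
\item If the fibration is $1$-integrable, the map in (1) identifies the relative algebroid of $(P^{(1)},\CC^1,\pi^{(1)})$ with the prolongation of $(B,\onabla,\D)$.
\item Germs of holonomic sections correspond bijectively to germs of realizations of $(B,\onabla,\D)$ modulo diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The bundle $\DD^1_B$ is locally split by recording the symbol of a derivation and its values on the $\d x^i$. In these terms $\d_h=(h,0)$. So $h\mapsto\d_h$ is an affine embedding, and its image consists of the $\delta$ with $\delta x^i=\d x^i$ and $\delta(\d x^i)=0$. Since $\D$ satisfies these equations, the image contains $J^1_\D P$.

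It remains to decide when $\d_h-\D$ and $\d_h\circ\D$ vanish on flat forms. Both operators commute with right multiplication by $\d x^I$, so it is enough to test them on basic functions $f$. Pulling back \eqref{eq:S1} by $h$, and then \eqref{eq:S2} in case $h^*\theta=0$, we get
\[
\d_hf-(\D f)_p=\d f\circ h^*\theta,\qquad \d_h\D f=\d f\circ h^*\kappa .
\]
By \eqref{eq:separate}, $\d_h$ extends $\D$ if and only if $h^*\theta=0$, and then $\d_h\circ\D=0$ if and only if $h^*\kappa=0$. The claim on $1$-integrability follows because the embedding commutes with the projections to $P$.

(2) The derivation $\tau_\D(v)=\onabla_v\circ\D$ kills pullbacks from $X$, since $\D$ sends them to pullbacks. For basic $f$, Equations \eqref{eq:nabla} and \eqref{eq:S2} give, with $h\in J^1_\CC P$,
\[
\tau_\D(v)f=h^*(\iota_v\d\D f)=\d f\circ\kappa(v,h(\cdot))=\d f\circ\tau_\CC(v).
\]
Uniqueness holds because the basic functions and the $\d x^i$ generate the flat forms.

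(3) Identify $P^{(1)}$ with $P^{(1)}_\D$ by (1). Both algebroids then have the vector bundle $p_1^*B$, the foliation $\ker Tp_1$, and the connection whose flat forms are locally the $p_1^*\alpha$ with $\alpha\in\Omega_B$. Let $h\in P^{(1)}$, and choose $H\in J^1_{\CC^1}P^{(1)}$ over $h$. By \eqref{eq:Cartan} we have $Tp_1\circ H=h$. Therefore
\[
(\D^{\CC^1}p_1^*\alpha)_h=H^*\d p_1^*\alpha=h^*\d\alpha=\d_h\alpha=(\D^{(1)}p_1^*\alpha)_h .
\]

(4) Let $\Theta\colon TR\to B$ be a realization covering $r\colon R\to P$. Applied to $x^i$, its defining equation says $\Theta^*\d x^i=\d(x^i\circ r)$. Hence $\Theta=T(\pi\circ r)$, and $\pi\circ r$ is a local diffeomorphism.

Now take any $r$ for which $\pi\circ r$ is a local diffeomorphism, and put $\Theta=T(\pi\circ r)$. Then $\Theta^*=r^*$ on horizontal forms. For flat $\alpha=\sum_I f_I\,\d x^I$, Equation \eqref{eq:S1} gives
\[
\d\Theta^*\alpha-\Theta^*\D\alpha=r^*(\d\alpha-\D\alpha)=\sum_I r^*\big((\d f_I\circ\theta)\wedge\d x^I\big).
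\]
By \eqref{eq:separate}, this vanishes for all flat $\alpha$ if and only if $r^*\theta=0$.

So a realization is the same as a map $r$ tangent to $\CC$ for which $\pi\circ r$ is a local diffeomorphism. Holonomic sections are such maps. The germ of any such map has exactly one reparametrization that is a section of $\pi$, namely $r\circ(\pi\circ r)^{-1}$, and this section is holonomic.
\end{proof}

\begin{remark}
Applying (1) and (3) repeatedly shows that the fibration is $k$-integrable exactly when its algebroid is, and identifies the two towers of prolongations.
\end{remark}

\section{Remarks on symmetries}\label{sec:symmetries}

Following \cite{Smi}, call a local diffeomorphism $\varphi$ of $P$ a \textbf{Pfaffian symmetry} if it preserves $\CC$ and $\FF$. It induces a map $\Phi$ on $B\cong\CC/\FF$. Explicitly, $\Phi=T\pi\circ T\varphi\circ h$, where $h$ now denotes a smooth section of $J^1_\CC P\to P$. According to \cite[Proposition 3.4]{Smi}, $\Phi$ is always an isomorphism of relative algebroids; Theorems 3.6 and 4.11 there are the versions for jets and for groupoid actions. These statements need a further hypothesis.

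\begin{example}[Hodograph transformation]
Let $P=\{(x,u,y)\in\mathbb R^3\mid y>0\}$, with $\pi=x$ and $\CC=\ker(\d u-y\,\d x)$. Then $\FF$ is spanned by $\partial_y$, and $\D u=y\,\d x$. The involution $\varphi(x,u,y)=(u,x,1/y)$ preserves $\FF$ and multiplies $\d u-y\,\d x$ by $-1/y$. It thus generates an action of $\mathbb Z/2$ by Pfaffian symmetries. However, $\Phi^*\d x=y\,\d x$ is not flat. No other algebroid morphism $\Psi$ covers $\varphi$ either, since it would also satisfy $\Psi^*\d x=\Psi^*\D x=\D u=y\,\d x$.
\end{example}

The argument in \cite{Smi} uses that $T\varphi$ commutes with the projection $TP/\FF\to B$, which requires $\varphi$ to preserve $\ker T\pi$. The exact condition is weaker than this, and we state it for jets.

Call a local diffeomorphism $\varphi$ a \textbf{Pfaffian symmetry to first order at $p$} if the maps $\CC\to\varphi^*(TP/\CC)$ and $\FF\to\varphi^*(TP/\FF)$ induced by $T\varphi$ have zero $1$-jet at $p$. The $2$-jets of such maps form the groupoid $\GG^{(1)}_{\CC,\pi}$ of \cite{Smi}. The $1$-jet of $\Phi=T\pi\circ T\varphi\circ h$ at $p$ is then independent of $h$, and
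\begin{equation}\label{eq:Phi}
T\varphi\circ h\equiv h\circ\Phi\mod\FF\qquad\text{at $p$.}
\end{equation}
In other words, $\Phi$ preserves the symbol of $\D$ at $p$. We say that $\varphi$ \textbf{preserves the algebroid at $p$} if, in addition, every flat $1$-form $\alpha$ near $\varphi(p)$ satisfies
\begin{equation}\label{eq:preserve}
\onabla\Phi^*\alpha=0\quad\text{and}\quad \d_h\Phi^*\alpha=\Phi^*\D\alpha\qquad\text{at $p$.}
\end{equation}
This says that $\Phi$ preserves the $1$-jets of flat $1$-forms and the values of $\D$ on them. For a Pfaffian symmetry, it holds at all points exactly when $\Phi$ is an isomorphism of relative algebroids.

\begin{proposition}
A Pfaffian symmetry to first order at $p$ preserves the algebroid at $p$ if and only if the map $E_p\to B_{\varphi(p)}$ induced by $T\pi\circ T\varphi$ vanishes on the image of $\kappa_p$. In particular, it does so whenever $T_p\varphi$ preserves $\ker T\pi$.
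\end{proposition}

\begin{proof}
For a flat $1$-form $\alpha$, put $\eta=\varphi^*\alpha-\Phi^*\alpha$, so that
\[
\eta(Y)=\alpha\big(T\varphi(Y-h(T\pi\,Y))\big).
\]
If $Y$ is a section of $\CC$, then $Y-h(T\pi\,Y)$ is a section of $\FF$, and so $\eta(Y)$ has zero $1$-jet at $p$. Hence $\d\eta(Y,Z)=-\eta([Y,Z])$ at $p$ for sections $Y,Z$ of $\CC$. By \eqref{eq:theta}, this reads
\[
\d\Phi^*\alpha-\varphi^*\d\alpha=\alpha\circ T\varphi\circ\kappa\qquad\text{on }\CC_p=\FF_p\oplus h(B_p).
\]
By \eqref{eq:nabla}, $\d\alpha$ is annihilated by $\FF$. Contracting the left side with $v\in\FF_p$ therefore gives $\onabla_v\Phi^*\alpha$. By \eqref{eq:Phi}, pulling it back by $h$ gives $\d_h\Phi^*\alpha-\Phi^*\D\alpha$. So the left side vanishes exactly when \eqref{eq:preserve} holds. Flat $1$-forms span $B^*_{\varphi(p)}$, so the right side vanishes for all $\alpha$ exactly when $T\pi\circ T\varphi\circ\kappa_p=0$.
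\end{proof}

\appendix

\section{Relative algebroids}\label{app}

The definitions below are those of \cite{FS} and \cite[Appendix A]{Smi}.

\subsection{Derivations}
Let $B\to M$ be a vector bundle, and let $\Omega_B$ be the sheaf of sections of $\wedge^\bullet B^*$. A \textbf{pointwise derivation} at $p\in M$ is a linear map $\delta$ of degree one, from germs of $\Omega_B$ at $p$ to $\wedge^\bullet B_p^*$, such that
\[
\delta(\alpha\wedge\beta)=\delta\alpha\wedge\beta_p+(-1)^{|\alpha|}\alpha_p\wedge\delta\beta .
\]
On functions, $\delta f=\d f\circ\sigma(\delta)$ for a unique linear map $\sigma(\delta)\colon B_p\to T_pM$, the \textbf{symbol}. By the Leibniz rule, $\delta$ is determined by its symbol and its values on a local frame $e^1,\dots,e^n$ of $B^*$, and these can be prescribed freely. The pointwise derivations thus form a vector bundle $\DD^1_B\to M$, locally isomorphic to $\Hom(B,TM)\oplus(\wedge^2B^*)^{\oplus n}$.

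\subsection{Relative algebroids and realizations}
Let $\FF\subset TM$ be an involutive subbundle, and $\onabla$ a flat $\FF$-connection on $B$. A form is \textbf{flat} if $\onabla$ kills it; in degree zero these are the basic functions. A \textbf{relative algebroid} $(B,\onabla,\D)$ is given by a linear sheaf map $\D$ of degree one, from flat forms to $\Omega_B$, that obeys the graded Leibniz rule. A \textbf{morphism} is a bundle map compatible with the foliations and the connections, whose pullback commutes with the derivations.

A \textbf{pointwise relative derivation} is defined like a pointwise derivation, but on germs of flat forms only. Its symbol takes values in $TM/\FF$. The \textbf{tableau map} sends $v\in\FF$ to the pointwise relative derivation $\tau_\D(v)=\onabla_v\D$, that is,
\[
\tau_\D(v)\alpha=\onabla_v(\D\alpha)\qquad\text{for flat $\alpha$.}
\]

A \textbf{realization} is a manifold $R$ with a fiberwise invertible bundle map $\Theta\colon TR\to B$ such that $\d\Theta^*\alpha=\Theta^*\D\alpha$ for all flat $\alpha$. Two germs of realizations $\Theta,\Theta'$ agree \textbf{modulo diffeomorphism} if $\Theta=\Theta'\circ T\psi$ for a germ of diffeomorphism $\psi$.

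\subsection{Prolongation}
The \textbf{partial prolongation space} $J^1_\D M\subset\DD^1_B$ has as its fiber over $p$ the $\delta$ with $\delta\alpha=(\D\alpha)_p$ for all flat $\alpha$. The \textbf{prolongation space} is
\[
M^{(1)}_\D=\{\delta\in J^1_\D M\mid\delta\circ\D=0\}.
\]
The algebroid is \textbf{$1$-integrable} if $M^{(1)}_\D$ is a submanifold of $\DD^1_B$ and the projection $p_1\colon M^{(1)}_\D\to M$ is a surjective submersion. Its \textbf{prolongation} is then an algebroid on $p_1^*B$, relative to $\ker Tp_1$. The flat forms are locally the $p_1^*\alpha$ with $\alpha\in\Omega_B$, and the derivation is the tautological one:
\[
(\D^{(1)}p_1^*\alpha)_\delta=\delta\alpha .
\]
For algebroids and Pfaffian fibrations alike, \textbf{$k$-integrable} means that the prolongation can be formed $k$ times in succession.

\end{document}
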